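\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Un}{{\rm U}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bj}{{\bf j}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dv}{div}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
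\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{\bf Exotic positive loops and the computation of\\ the positive fundamental group of $\Sp(2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the positive fundamental group of $\Sp(2n)$ for every $n$. Contrary to a conjecture of McDuff, and to theorems stated by Slimowitz and by Wang and Zhou, homotopic positive loops need not be homotopic through positive loops. Those of the minimal Maslov index $n$ form infinitely many classes if $n=2$ and exactly two if $n\ge3$. In each index $k>n$ there is a single class. More generally, the inclusion of the positive loops of index $k$ into all loops of index $k$ is an isomorphism on homotopy groups in degrees below $2(k-n)$. We determine its kernel in degree $2(k-n)$, which is nonzero whenever $n\ge2$.
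\end{abstract}

\section{Introduction}

\subsection{The main results}

Let $J$ be the standard complex structure on $\R^{2n}$. A smooth path $\gamma$ in the real symplectic group $\Sp(2n)$ is called \emph{positive} if it solves
\begin{equation}\label{ode}
\gamma'(t)=JP(t)\gamma(t)
\end{equation}
with $P(t)$ symmetric and positive definite. Two positive loops based at $I$ are \emph{positively homotopic} if they are joined by a family of such loops. The classes form a semigroup $\pi_{1,pos}(\Sp(2n))$, introduced by Lalonde and McDuff \cite{LaM}. They proposed to calculate it, and raised in particular the question:
\[
\text{Is the forgetful map }\ \pi_{1,pos}(\Sp(2n))\to\pi_1(\Sp(2n))\ \text{ injective?}
\]
It is injective for $n=1$ \cite{LaM,Sli}. Slimowitz \cite[Theorem 4.1]{Sli} stated injectivity for $n=2$, and McDuff \cite{McD} expected it in all dimensions. Wang and Zhou \cite[Theorem A]{WZ} pointed out gaps in the proof for $n=2$, and stated that for every $n$ the map is injective with image $\{n,n+1,\dots\}$.

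We show that the answer is negative for every $n\ge2$, so that these statements have to be corrected, and we compute the semigroup. Identify $\pi_1(\Sp(2n))$ with $\Z$ by the Maslov index $\ind$, which for a loop in $\Un(n)$ is the degree of the complex determinant.

\begin{thmA}[Main result]
Every positive loop in $\Sp(2n)$ has index at least $n$. For each $k>n$ there is exactly one positive homotopy class of index $k$. The classes of index $n$ are as follows.
\begin{itemize}
\item[(i)] If $n=1$ there is one.
\item[(ii)] If $n=2$ there are infinitely many. Each contains exactly one of the explicit loops $\gamma_0,\gamma_1,\gamma_2,\dots$ of Section \ref{sec:examples}.
\item[(iii)] If $n\ge3$ there are exactly two. They are represented by the direct sums of $\gamma_0$ and of $\gamma_1$ with the loop $e^{2\pi tJ}$ in $\Sp(2n-4)$.
\end{itemize}
\end{thmA}

This determines the semigroup, because the index is additive and every product has index greater than $n$. For example, $\pi_{1,pos}(\Sp(4))$ is not finitely generated. The failure of injectivity has a short elementary proof, given in Section \ref{sec:min}, which can be read independently of the later sections.

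Theorem A concerns the components of a space of loops, and our method also reaches its higher homotopy groups. Let $\Omega_k$ be the space of smooth loops $\gamma:\R/\Z\to\Sp(2n)$ of index $k$ with $\gamma(0)=I$, in the $C^\infty$-topology. Let $\Omega_k^+\subset\Omega_k$ be the open subset of positive loops. (Allowing a corner at the base point makes no difference, by Lemma \ref{lem:corner}.) Recall that $\pi_j(\Omega_k)=\pi_{j+1}(\Un(n))$.

\begin{thmB}
Let $k>n$ and $\kappa=k-n$. The map $\pi_j(\Omega_k^+)\to\pi_j(\Omega_k)$ is bijective for $j<2\kappa$ and surjective for $j\le 2\kappa+1$. In degree $2\kappa$ it splits, and
\[
\pi_{2\kappa}(\Omega_k^+)\cong\pi_{2\kappa+1}(\Un(n))\oplus\Gamma_n,
\qquad
\Gamma_n=\begin{cases}0,&n=1,\\ \bigoplus_{a=0}^{\infty}\Z,&n=2,\\ \Z,&n\ge3.\end{cases}
\]
In particular the range $j<2(k-n)$ is optimal for all $k>n\ge2$.
\end{thmB}

Positive loops occur as linearizations of Hamiltonian loops at a nondegenerate fixed maximum. In the criteria for uniruledness in \cite{McD,Cha,WZ}, injectivity is invoked in order to deform such a linearization to an effective circle action. Theorem A shows that this step can fail for the loop itself, but never for its second iterate.

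\begin{corC}
Let $n\ge2$. Some positive loops in $\Sp(2n)$ are not positively homotopic to any circle action. Every positive loop of index $k>n$, and so the second iterate of every positive loop, is positively homotopic to an effective circle action, namely the one with weights $(1,\dots,1,k-n+1)$.
\end{corC}

Both theorems are deduced from a holomorphic model which is valid in all degrees. Let $V$ be a smooth complex vector bundle of rank $n$ and degree $-k$ over $S^2=\C\cup\{\infty\}$, and let $K=\cO(-2)$ be the canonical bundle. A \emph{quadratic pair} $(\dbar,q)$ consists of a holomorphic structure $\dbar$ on $V$ and a holomorphic section $q$ of $\Sym^2V^*\otimes K$, which we also view as a map $V\to V^*\otimes K$. We call the pair \emph{admissible} if $q$ annihilates no nonzero global holomorphic section of $V$. Let $\cZ$ be the space of admissible pairs, topologized as in Section \ref{sec:bundles}.

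\begin{thmD}
For all $n$ and $k$, the homotopy fiber of the inclusion $\Omega_k^+\to\Omega_k$ is weakly homotopy equivalent to $\cZ$.
\end{thmD}

\subsection{Outline of the proof}

\subsubsection{The idea of the counterexample}

A positive loop $\gamma$ of index $n$ has the eigenvalue $1$ only at the base point. Hence $\gamma(t)-I$ traces a path of invertible matrices, which defines a class in $\pi_1(\GL^+(2n,\R))=\Z/2$. To make this class nonzero, we take two copies of a positive loop in $\Sp(2)$ and rotate them into one another. The result stays positive if the rotation is slower than the Lorentzian speed $\sqrt{\det P}$ of the loop. We then use a known feature of the anti-de Sitter geometry of $\Sp(2)$: loops of index one can have arbitrarily large Lorentzian length (see Abbondandolo, Benedetti and Polterovich \cite{ABP}). Remark \ref{rem:gap} locates the step of \cite{WZ} which the example contradicts.

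\subsubsection{The idea of the classification}

The papers \cite{LaM,Sli,WZ} follow the eigenvalues of a path. We use none of their results, and argue in three steps.

{\bf Step 1.} We realize a positive loop as the holonomy, along the meridians of $S^2$, of a symplectic connection whose curvature lies in the positive cone. The holonomy fibration is classical \cite{AJ}. The relation between signs of curvature and of paths was used by Seidel \cite[Section 4]{Sei} for ${\rm PSL}(2,\R)$.

{\bf Step 2.} A symplectic connection is the sum of a unitary connection and two antilinear terms $\alpha$ and $\beta$. We show that a positively curved connection has a canonical gauge in which $\alpha$ corresponds to a holomorphic form $q$. The gauge condition is the harmonic metric equation of Donaldson \cite{Don} and Corlette \cite{Cor} with an added potential, and positivity makes this potential convex and proper. In this gauge $\beta$ can be scaled to zero without losing positivity. The remaining choices are convex, and Theorem D follows.

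{\bf Step 3.} The space $\cZ$ is a manifold. We stratify it by the splitting type of the bundle, following Atiyah and Bott \cite{AB}. The bundles without sections form a $2\kappa$-connected open set. All other strata have complex codimension at least $\kappa$, and those of codimension exactly $\kappa$ generate $\Gamma_n$. When $\kappa=0$ they give the extra components.

Steps 2 and 3 are inspired by the theory of Higgs bundles \cite{Hit}. There, quadratic pairs serve to count the components of spaces of flat $\Sp(2n)$-connections on surfaces of genus at least two \cite{Got,GGM,GO}. The invariants in Theorem A are analogues of the invariants of maximal representations in those works, namely Gothen's integer for $n=2$ and a second Stiefel--Whitney class for $n\ge3$.

\medskip
The sections are arranged as follows.
\begin{itemize}
\item Section \ref{sec:prelim} fixes notation and collects standard facts.
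\item Section \ref{sec:min} contains the counterexample.
\item Sections \ref{sec:hol} and \ref{sec:pairs} carry out Steps 1 and 2, and prove Theorem D.
\item Section \ref{sec:top} carries out Step 3, and proves Theorems A and B and Corollary C.
\item The appendix proves two technical lemmas.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{The positive cone}

Let $J=\diag(J_2,\dots,J_2)$, where $J_2=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and let $\omega(v,w)=Jv\cdot w$. We call $X\in\mathfrak{sp}(2n)$ \emph{positive} if $\omega(v,Xv)>0$ for all $v\ne0$, that is, if $X=JP$ with $P>0$. These elements form an open convex cone which is invariant under conjugation. Thus a path $\gamma$ is positive if and only if $\gamma^{-1}\gamma'$ is positive.

We have $\mathfrak{sp}(2n)=\fk\oplus\fp$, where $\fk=\mathfrak u(n)$ consists of the skew matrices commuting with $J$, and $\fp=J\fp$ of the symmetric matrices anticommuting with $J$. The components of $X$ are
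\[
X_\fk=\tfrac12(X+JXJ^{-1}),\qquad X_\fp=\tfrac12(X+JXJ).
\]
If $X$ is positive, so is $X_\fk$. The map $\xi\mapsto e^\xi Je^{-\xi}$ is a diffeomorphism from $\fp$ onto the space of $\omega$-compatible complex structures.

All crossing forms of a positive loop are positive definite. The crossing formula for the Maslov index \cite{RS} therefore reads
\begin{equation}\label{crossing}
2\ind\gamma=2n+\sum_{0<t<1}\dim\ker(\gamma(t)-I).
\end{equation}

\subsection{Three topological lemmas}

\begin{lemma}\label{lem:corner}
Give the space of positive $C^1$ paths $[0,1]\to\Sp(2n)$ from $I$ to $I$ of index $k$ the $C^1$-topology. The inclusion of $\Omega_k^+$ in this space is a weak homotopy equivalence.
\end{lemma}

The proof is in the appendix.

\begin{lemma}[Convex Fiber Lemma]\label{lem:convex}
Let $Y$ be metrizable, let $C$ be a convex subset of a locally convex space, and let $U\subset Y\times C$ be an open set whose fibers over $Y$ are convex. Then the projection of $U$ onto its image in $Y$ is a homotopy equivalence.
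\end{lemma}

\begin{proof}
Over the image there are constant local sections. A partition of unity combines them into a global section, onto which $U$ retracts linearly.
\end{proof}

\begin{lemma}[General Position Lemma]\label{lem:gp}
Let $Y$ be a separable Hilbert manifold. Let $B\subset Y$ be a closed set contained in a countable union of submanifolds of finite real codimension at least $d$. Then the pair $(Y,Y\setminus B)$ is $(d-1)$-connected.
\end{lemma}

\begin{proof}
Let $j<d$. By transversality and Baire's theorem, the $C^1$ maps of a $j$-disc to $Y$ which miss $B$ are dense. If a disc has its boundary in the open set $Y\setminus B$, the boundary stays there during a small deformation.
\end{proof}

\subsection{Holomorphic bundles on the sphere}\label{sec:bundles}

Give $S^2$ a round metric, with Laplacian $\Delta=\dv\operatorname{grad}$. Subscripts $1,2$ denote components in a local oriented orthonormal frame. Except in Section \ref{sec:hol}, where everything is smooth, we use Sobolev completions. Connections, operators $\dbar$ and forms $q$ are of class $W^{5,2}$. Gauge transformations and Hermitian metrics are of class $W^{6,2}$. Curvatures then lie in $W^{4,2}\subset C^2$.

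Let $\cC$ be the affine Hilbert space of holomorphic structures $\dbar$ on $V$. By Grothendieck's theorem, each is isomorphic to a unique sum $E=\bigoplus\cO(d_i)$. Let $\cC_E$ be the corresponding orbit of the complex gauge group. We use the following facts from \cite[Sections 7, 14 and 15]{AB}: every orbit contains a smooth operator, and $\cC_E$ is a locally closed complex submanifold of $\cC$ of codimension $h^1(\End E)$, onto which the group maps submersively. The gauge group is connected, since $\pi_0$ and $\pi_2$ of $\GL(n,\C)$ vanish. Hence $\cC_E$ is connected.

Throughout, $\kappa=k-n$. By the Riemann--Roch theorem,
\begin{equation}\label{RR}
h^1(E)-h^0(E)=\kappa .
\end{equation}
We denote by $\cC^0\subset\cC$ the open set where $h^0(E)=0$.

\section{Positive loops of minimal index}\label{sec:min}

\subsection{An invariant of positive homotopy}

Let $n\ge2$, and let $\cW$ be the set of real $2n\times2n$ matrices with no eigenvalue in $[0,\infty)$. It is star-shaped about $-I$ and contained in $\GL^+(2n,\R)$. A path $M$ of invertible matrices with both ends in $\cW$ becomes a loop when its ends are joined to $-I$ by straight segments. We denote the class of this loop by
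\[
[M]\in\pi_1(\GL^+(2n,\R))=\Z/2 .
\]

Let $\gamma$ be a positive loop of index $n$. By (\ref{crossing}), the matrix
\[
M_\gamma(t)=\frac{\gamma(t)-I}{t(1-t)}
\]
is invertible for $0<t<1$. It extends continuously by $M_\gamma(0)=JP(0)$ and $M_\gamma(1)=-JP(1)$. These two matrices have nonzero imaginary eigenvalues, so they lie in $\cW$. Put $w(\gamma)=[M_\gamma]$. The path $M_\gamma$ depends continuously on $\gamma$ in the $C^1$-topology, so \emph{$w$ is invariant under positive homotopy}.

\subsection{The loops $\gamma_m$}\label{sec:examples}

Let $m\ge0$ be an integer. Choose smooth functions $\psi:[0,1]\to(-\frac\pi2,\frac\pi2)$ and $\theta:[0,1]\to\R$ such that $(\psi,\theta)=(0,0)$ near $t=0$, $(\psi,\theta)=(0,2\pi m)$ near $t=1$, and
\begin{equation}\label{speed}
\psi'^2+\theta'^2\cos^2\psi<4\pi^2 .
\end{equation}
In terms of latitude and longitude, this is a closed curve of speed less than $2\pi$ on the unit sphere, winding $m$ times about the axis. For $m=0$ we take $\psi=\theta=0$. For $m\ge1$ we go north to a latitude $\psi_0$ with $\cos\psi_0<1/(3m)$, run $m$ times round that parallel, and return, spending time $1/3$ on each stage. Each stage has length less than $2\pi/3$, so (\ref{speed}) can be met.

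With $R(\tau)=e^{\tau J_2}$, put
\[
g(t)=\frac1{\cos\psi(t)}\left[R(2\pi t)+\sin\psi(t)\begin{pmatrix}1&0\\0&-1\end{pmatrix}\right],
\qquad
\gamma_m(t)=\begin{pmatrix}\cos\theta(t)\,g(t)&-\sin\theta(t)\,g(t)\\ \sin\theta(t)\,g(t)&\cos\theta(t)\,g(t)\end{pmatrix}.
\]
Thus $\gamma_0(t)=e^{2\pi tJ}$.

\begin{proposition}\label{prop:example}
The loop $\gamma_m$ is a positive loop of index $2$ in $\Sp(4)$. For every $n\ge2$,
\[
w\big(\diag(\gamma_m(t),R(2\pi t),\dots,R(2\pi t))\big)=m \bmod 2 ,
\]
where there are $n-2$ rotation blocks. In particular $\pi_{1,pos}(\Sp(2n))\to\pi_1(\Sp(2n))$ is not injective.
\end{proposition}

\begin{proof}
The real linear map $v\mapsto av+b\bar v$ of $\C$ has determinant $|a|^2-|b|^2$. The matrix $g$ is of this form with $a=e^{2\pi it}/\cos\psi$ and $b=\tan\psi$. Hence $\det g=1$. Writing $g'=J_2Pg$, we get from (\ref{speed})
\[
\det P=\det g'=\frac{4\pi^2-\psi'^2}{\cos^2\psi}>\theta'^2 .
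\]
Since $P(0)=2\pi I$, the symmetric matrix $P(t)$ is positive definite for all $t$.

Let $\bj=\left(\begin{smallmatrix}0&-I_2\\I_2&0\end{smallmatrix}\right)$. It is skew and commutes with $J$, so $\gamma_m=e^{\theta\bj}\diag(g,g)$ is a loop in $\Sp(4)$. Identify the real $4\times4$ matrices commuting with $\bj$ with complex $2\times2$ matrices, so that $\bj$ becomes $i$ and $\gamma_m$ becomes $e^{i\theta}g$. Then
\[
\gamma_m'\gamma_m^{-1}=J_2(P-i\theta'J_2).
\]
The Hermitian matrix $P-i\theta'J_2$ has positive trace and determinant $\det P-\theta'^2>0$. Thus $\gamma_m$ is positive. Deforming $\psi$ to $0$ and $\theta$ to $2\pi mt$ gives an ordinary homotopy, through loops commuting with $\bj$, from $\gamma_m$ to
\begin{equation}\label{weights}
e^{2\pi t(J+m\bj)} .
\end{equation}
This circle action has weights $1+m$ and $1-m$, so the index is $2$.

The complex determinant of $\gamma_m-I$ is
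\[
\det(e^{i\theta}g-I)=e^{i\theta}(2\cos\theta-\tr g).
\]
The second factor is real, and by (\ref{crossing}) it does not vanish for $0<t<1$. On the segments from $\pm2\pi J_2$ to $-I$ the determinant is real and positive. Hence the loop defining $w(\gamma_m)$ lies in $\GL(2,\C)$ and its determinant has degree $m$. The map $\pi_1(\GL(2,\C))\to\pi_1(\GL^+(2n,\R))$ is reduction modulo $2$. The rotation blocks contribute nothing, since their paths $M$ never have an eigenvalue in $[0,\infty)$.
\end{proof}

\begin{remark}\label{rem:gap}
Let $\sigma_1$ be the restriction of $\gamma_1$ to $[\frac13,\frac23]$, and let $\sigma_0=\diag(g,g)$ on this interval, with the same $g$. Here $\tr g<-2$. So $\sigma_0$ and $\sigma_1$ are positive paths with the same ends and with no eigenvalues on the unit circle, that is, they are truly hyperbolic in the sense of \cite{WZ}. Their ends have negative spectrum, and the computation above gives $[\sigma_0-I]=0$ and $[\sigma_1-I]=1$.

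Since $\cW$ is invariant under conjugation, the two paths are not homotopic within the truly hyperbolic set, even if their ends may move in their conjugacy classes. This persists under small perturbations. The proof of \cite[Theorem 4.3]{WZ}, which is used there to remove collisions of eigenvalues, begins by choosing such a homotopy. By (\ref{crossing}), a positive homotopy with fixed ends from $\sigma_0$ to $\sigma_1$ would avoid the eigenvalue $1$, so there is none. This answers \cite[Question 3.1]{WZ} negatively.

The class $[(\gamma(t)-I)/t]$ is also defined for positive paths which start at $I$, avoid the eigenvalue $1$ afterwards, and end at a diagonalizable matrix with spectrum on the unit circle. The loops of Proposition \ref{prop:example}, stopped at time $1-\epsilon$, show that for $n\ge2$ this space of paths is disconnected, contrary to \cite[Theorem 1.2(iii)]{LaM}.
\end{remark}

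\section{Positive loops and positively curved connections}\label{sec:hol}

Let $G\subset\Sp(2n)$ be a closed subgroup containing the circle $e^{\tau J}$. We need $\Sp(2n)$ itself, $\Un(n)$, and the centralizer of $\bj$ in $\Sp(4)$. Fix a smooth based loop $\gamma_*$ of index $k$ in $G\cap\Un(n)$. Let $\Omega(G)$ be its component in the space of smooth based loops in $G$, and let $\Omega^+(G)$ be the subset of positive loops.

Write $z=re^{2\pi it}$. Let $V$ be the bundle with frames $e_0$ over $\C$ and $e_\infty$ over $S^2\setminus\{0\}$, related by $e_0=e_\infty\gamma_*(t)$. It is both a $G$-bundle and a Hermitian bundle. By Stokes' theorem, $\int\tr_\C F=2\pi ik$ for a unitary connection, so $\deg V=-k$.

Let $\cA(G)$ be the affine space of smooth $G$-connections on $V$. Call $D\in\cA(G)$ \emph{positively curved} if $*F_D$ is positive at every point. Such connections form an open set $\cA^+(G)$.

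Given $D$, transport the frame $e_0(0)$ along the rays from $0$ to obtain a smooth frame $\tau_0$ over $\C$. Let $\tau_\infty$ be the smooth frame over $S^2\setminus\{0\}$ which is parallel along the rays and equals $\tau_0$ on the positive real axis. Then $\tau_0=\tau_\infty\gamma(t)$ for a based loop $\gamma=:\hol(D)$.

Fix a smooth nondecreasing function $\rho(r)$ which equals $0$ near $0$ and $1$ near $\infty$. The connection $d+\rho\,\gamma_*^{-1}\gamma_*'\,dt$, written in the frame $e_0$, has holonomy $\gamma_*$. Therefore $\hol$ maps $\cA(G)$ continuously into $\Omega(G)$.

\begin{proposition}\label{prop:hol}
The map $\hol:\cA(G)\to\Omega(G)$ is a surjective Serre fibration. It maps $\cA^+(G)$ onto $\Omega^+(G)$, and the inclusion $\cA^+(G)\to\hol^{-1}(\Omega^+(G))$ is a homotopy equivalence. Hence $\cA^+(G)$ is weakly equivalent to the homotopy fiber of $\Omega^+(G)\to\Omega(G)$.
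\end{proposition}

\begin{proof}
Let $\eta$ be a loop in the Lie algebra of $G$ with $\eta(0)=0$. The connection
\[
D-\rho'(r)\,\tau_0\eta(t)\tau_0^{-1}\,dr
\]
has the radial frame $\tau_0e^{\rho\eta}$, and so its holonomy is $\hol(D)e^{\eta}$. This formula is continuous in $(D,\eta)$ and lifts all small homotopies. Subdivision then gives homotopy lifting for compact families, and hence surjectivity. Since $\cA(G)$ is contractible, $\hol^{-1}(\Omega^+(G))$ is a model for the homotopy fiber.

In the frames $\tau_0$ and $\tau_\infty$ we have $D=d+a_0\,dt$ and $D=d+a_\infty\,dt$, where
\[
a_0=\gamma^{-1}a_\infty\gamma+\gamma^{-1}\gamma',\qquad \lim_{r\to0}a_0=0,\qquad\lim_{r\to\infty}a_\infty=0 .
\]
Thus $\gamma^{-1}\gamma'=\int_0^\infty\partial_ra_0\,dr$. The curvature is $\partial_ra_0\,dr\wedge dt$, so a positively curved connection has positive holonomy.

Let $\mathcal L$ be the space of Lie algebra valued $1$-forms which vanish in the radial direction. For $b\in\mathcal L$ we have $\hol(D+b)=\hol(D)$, and $F_{D+b}=F_D+d_Db$ is affine in $b$. Hence the open set
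\[
U=\{(D,b)\in\cA(G)\times\mathcal L: D+b\in\cA^+(G)\}\cong\cA^+(G)\times\mathcal L
\]
has convex fibers over $\cA(G)$. By Lemma \ref{lem:convex}, it remains to show that the fiber over $D$ is nonempty when $\gamma=\hol(D)$ is positive.

Choose $\epsilon>0$ such that $Y=\gamma^{-1}\gamma'-\epsilon J-\epsilon\gamma^{-1}J\gamma$ is positive for all $t$. Choose smooth nondecreasing functions $\rho_0,\rho_\infty$ on $(0,\infty)$ with $\rho_0'+\rho_\infty'>0$, such that $(\rho_0,\rho_\infty)$ equals $(r^2,0)$ near $0$ and $(1,1-r^{-2})$ near $\infty$. Replace $a_0$ by
\[
\epsilon\rho_0(r)J+\rho(r)Y+\epsilon\rho_\infty(r)\gamma^{-1}J\gamma .
\]
Its $r$-derivative is positive. The new connection form is $\epsilon r^2J\,dt$ near $0$ in the frame $\tau_0$, and $-\epsilon r^{-2}J\,dt$ near $\infty$ in the frame $\tau_\infty$. So it is smooth and positively curved at the poles as well. It differs from $D$ by an element of $\mathcal L$.
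\end{proof}

Write $\cA^+=\cA^+(\Sp(2n))$. Since $\pi_1(\Omega_k)=\pi_2(\Un(n))=0$, the fibers of $\hol$ are connected, and we obtain a bijection
\begin{equation}\label{pi0}
\hol_*:\pi_0(\cA^+)\to\pi_0(\Omega_k^+).
\end{equation}
From now on connections are of class $W^{5,2}$. This does not change the weak homotopy type of $\cA^+(G)$. Indeed, positivity is an open condition in $W^{5,2}$, so a compact family can be smoothed inside $\cA^+(G)$ by running a linear heat flow for a short time.

\section{From connections to quadratic pairs}\label{sec:pairs}

\subsection{The decomposition of a symplectic connection}

We now write $J$ for the complex structure of $V$, and $\fk,\fp$ for the corresponding bundles of endomorphisms. A symplectic connection is uniquely a sum $D=A+\phi$, where $A$ is unitary and $\phi$ is a $\fp$-valued $1$-form. Split $\phi=\alpha+\beta$ with
\[
\alpha=\tfrac12(\phi-J{*\phi}),\qquad\beta=\tfrac12(\phi+J{*\phi}),
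\]
so that $\alpha_2=-J\alpha_1$ and $\beta_2=J\beta_1$. For $u,v\in\fp$ we have $[u,Jv]=-J(uv+vu)$. Therefore $[\phi_1,\phi_2]=2J(\alpha_1^2-\beta_1^2)$. Writing $*F_A=JH_A$ with $H_A$ Hermitian, we find
\begin{equation}\label{curv}
*F_D=J(H_A+2\alpha_1^2-2\beta_1^2)+*d_A\alpha+*d_A\beta .
\end{equation}
The first term lies in $\fk$ and the other two in $\fp$.

Let $\langle\cdot,\cdot\rangle$ be the Hermitian product, linear in the first variable. The formula $q(v,w)=\langle v,\alpha w\rangle$ defines a complex bilinear symmetric form with $q_2=iq_1$. It identifies the possible terms $\alpha$ with the sections $q$ of $\Sym^2V^*\otimes K$, and
\[
d_A\alpha=0\iff\dbar_Aq=0 .
\]
We normalize norms by $|qv|=|\alpha_1v|$. For a section $X$ of $\mathfrak{sp}(V)$ put
\[
\Theta(D,X)=\dv_A\phi+JX_\fp ,
\]
which is a section of $\fp$. Since $(*F_D)_\fp=*d_A\phi$, we have
\begin{equation}\label{dalpha}
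2\,{*d_A\alpha}=(*F_D)_\fp-J\dv_A\phi=-J\,\Theta(D,*F_D).
\end{equation}

\subsection{A canonical gauge}

Let $\mathcal P$ be the convex set of pairs $(D,X)$, where $D$ is any symplectic connection and $X\in W^{4,2}(\mathfrak{sp}(V))$ is everywhere positive. For $\xi\in W^{6,2}(\fp)$ put $D^\xi=e^{-\xi}\circ D\circ e^\xi$ and $X^\xi=e^{-\xi}Xe^\xi$. Consider the equation
\begin{equation}\label{gauge}
\Theta(D^\xi,X^\xi)=0 .
\end{equation}
From $DJ=-2J\phi$ we get $\Delta_DJ=J\sum_i(D_iJ)^2-2J\dv_A\phi$, where $\Delta_D$ is the trace of the second covariant derivative. Apply this identity to $D^\xi$ and conjugate back. In terms of the compatible complex structure $T=e^\xi Je^{-\xi}$, equation (\ref{gauge}) becomes
\begin{equation}\label{harm}
\Delta_DT=T\sum_i(D_iT)^2-X-TXT .
\end{equation}

\begin{lemma}[Compactness Lemma]\label{lem:compact}
\emph{(i)} Suppose that $(D_\nu,X_\nu)$ converges in $\mathcal P$, and that $\xi_\nu$ solves (\ref{gauge}) for $(D_\nu,X_\nu)$. Then a subsequence of $\xi_\nu$ converges in $W^{6,2}$.

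\emph{(ii)} If $D$ is unitary and $X=J$, then $\xi=0$ is the only solution.
\end{lemma}

The proof is in the appendix.

\begin{proposition}\label{prop:gauge}
For every $(D,X)\in\mathcal P$, equation (\ref{gauge}) has a unique solution $\xi$, and $\xi$ depends continuously on $(D,X)$.
\end{proposition}

\begin{proof}
We first show that at every solution the linearization in $\xi$ is an isomorphism $W^{6,2}(\fp)\to W^{4,2}(\fp)$. By polar decomposition, $e^{\xi+\zeta}=e^\xi e^{\zeta'}u$ with $u$ unitary, and $\zeta\mapsto\zeta'$ is a diffeomorphism of $W^{6,2}(\fp)$. Moreover $\Theta$ is equivariant under unitary gauge transformations. So we may replace $(D,X)$ by $(D^\xi,X^\xi)$ and assume $\xi=0$.

In the direction $\zeta$, the variations of $\phi$, $A$ and $X_\fp$ are $d_A\zeta$, $[\phi,\zeta]$ and $[X_\fk,\zeta]$. Write $X_\fk=JH$, so that $H>0$. The linearization is
\[
L\zeta=\Delta_A\zeta+\sum_i[[\phi_i,\zeta],\phi_i]-(H\zeta+\zeta H).
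\]
It is a compact perturbation of a Laplacian, so it is Fredholm of index zero. Since $[\phi_i,\zeta]$ is skew,
\[
-\int\tr(\zeta L\zeta)=\int\Big(|d_A\zeta|^2+\sum_i|[\phi_i,\zeta]|^2+2\tr(H\zeta^2)\Big).
\]
This is positive for $\zeta\neq0$, and thus $L$ is invertible.

By the implicit function theorem, the set of solutions $(D,X,\xi)$ projects to $\mathcal P$ by a local homeomorphism. The projection is proper by Lemma \ref{lem:compact}(i), so it is a finite covering of the connected space $\mathcal P$. By Lemma \ref{lem:compact}(ii) it has one sheet.
\end{proof}

Let $\cA_0^+\subset\cA^+$ be the subset where $d_A\alpha=0$ and $\beta=0$. By (\ref{curv}),
\begin{equation}\label{A0}
\cA_0^+=\{(A,q):\ \dbar_Aq=0,\ \ \langle H_Av,v\rangle+2|qv|^2>0\text{ for all }v\ne0\}.
\end{equation}

\begin{lemma}\label{lem:retract}
The space $\cA^+$ deformation retracts onto $\cA_0^+$.
\end{lemma}

\begin{proof}
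For $D\in\cA^+$ let $\xi$ be the solution for $(D,*F_D)$. Gauge transformations preserve positivity, and $(*F_D)^\xi=*F_{D^\xi}$. By (\ref{dalpha}), the homotopy $D^{s\xi}$, $0\le s\le1$, retracts $\cA^+$ onto the subset where $d_A\alpha=0$.

For $D$ in this subset consider $D_s=A+\alpha+s\beta$. By (\ref{curv}), the function $s\mapsto\omega(v,*F_{D_s}v)$ is concave for each $v\neq0$. It is positive at $s=1$. It is also positive at $s=-1$, because $F_{D_{-1}}=JF_{D_1}J^{-1}$. Hence $D_s\in\cA^+$ for $0\le s\le1$.
\end{proof}

\subsection{Forgetting the metric}

Let $\dbar\in\cC$, and let $h$ be any Hermitian metric on $V$, with Chern connection $A$. Put $Q_h(v)=h(H_Av,v)$. A local holomorphic section $s$ satisfies $\Delta|s|_h^2=2|d_As|_h^2+2Q_h(s)$, and its holomorphic $1$-jet at a point is arbitrary. Hence for $v\in V_z$,
\begin{equation}\label{min}
Q_h(v)=\tfrac12\min\{\Delta|s|^2_h(z):\ s\text{ holomorphic near }z,\ s(z)=v\}.
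\end{equation}
In particular $Q_h(v)$ is a concave function of $h$. We say that $h$ is \emph{adapted} to a quadratic pair $(\dbar,q)$ if $Q_h(v)>0$ for every nonzero vector $v\in V$ with $qv=0$. The adapted metrics form a convex set.

The kernel of the sheaf map $q:V\to V^*\otimes K$ is a holomorphic subbundle $N$, and $N_z=\ker q_z$ for all but finitely many $z$. The pair is admissible if and only if $H^0(N)=0$, that is, if and only if $N$ is a sum of line bundles of negative degree.

\begin{lemma}\label{lem:adapted}
A quadratic pair has an adapted metric if and only if it is admissible.
\end{lemma}

\begin{proof}
If $0\neq s\in H^0(N)$, then (\ref{min}) gives $Q_h(s)\le0$ at a maximum of $|s|_h$. So no metric is adapted.

Conversely, let the pair be admissible. After a complex gauge transformation it is smooth. Give $N$ a metric $h_N$ whose own form $Q_{h_N}$ is positive definite, namely a sum of standard metrics on negative line bundles. Choose a smooth complement of $N$ with a metric $h'$, and let $h=h_N\oplus\epsilon^{-1}h'$. The off-diagonal part of $\dbar$ maps the complement to $N$, so its squared $h$-norm is $O(\epsilon)$. It is, up to sign, the adjoint of the second fundamental form of $N$. The curvature formula for a subbundle therefore gives $Q_h|_N=Q_{h_N}+O(\epsilon)$. Fixing a small $\epsilon$, we have $Q_h\ge\delta h$ on $N$ and $Q_h\ge-Ch$ on $V$, for some $\delta,C>0$.

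Choose a smooth function $f\ge0$ of mean $\delta$ which exceeds $2C+\delta$ at the finitely many points where $\ker q_z\ne N_z$. Solve $\Delta\varphi=f-\delta$. Since
\[
Q_{e^\varphi h}=e^\varphi\big(Q_h+\tfrac12(\Delta\varphi)h\big),
\]
the metric $e^\varphi h$ is adapted.
\end{proof}

\begin{lemma}\label{lem:forget}
The maps $\cA_0^+\to\cZ$, $(A,q)\mapsto(\dbar_A,q)$, and $\cA^+(\Un(n))\to\cC^0$, $A\mapsto\dbar_A$, are homotopy equivalences.
\end{lemma}

\begin{proof}
Let $U$ be the space of quadruples $(\dbar,q,h,\lambda)$, where $(\dbar,q)$ is a quadratic pair, $h$ is a Hermitian metric, $\lambda>0$, and
\[
Q_h(v)+2\lambda^2|qv|_h^2>0\quad\text{for all }v\neq0 .
\]
There is a unique positive self-adjoint gauge transformation which carries $h$ to the fixed metric of $V$. Apply it to $(\dbar,\lambda q)$. By (\ref{A0}), this identifies $U$ with the product of $\cA_0^+$ and the convex set of pairs $(h,\lambda)$. So the inclusion $\cA^+_0\to U$ is a homotopy equivalence.

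Now forget $\lambda$. The nonempty fibers are half-lines. By compactness of the unit sphere bundle, the fiber is nonempty exactly when $h$ is adapted, and this is an open condition. Then forget $h$. The fibers are convex, and the image is $\cZ$ by Lemma \ref{lem:adapted}. Both projections are homotopy equivalences by Lemma \ref{lem:convex}. The second assertion follows from the same argument with $q=0$ throughout.
\end{proof}

\begin{proof}[Proof of Theorem D]
Combine Proposition \ref{prop:hol} with Lemmas \ref{lem:retract} and \ref{lem:forget}.
\end{proof}

\section{The topology of the space of admissible pairs}\label{sec:top}

If $q$ is admissible on $E$, then $h^0(E)\le h^0(E^*\otimes K)=h^1(E)$. By (\ref{RR}), $\cZ$ is empty for $\kappa<0$. We assume from now on that $\kappa\ge0$.

\subsection{The strata and their codimensions}

For a holomorphic bundle $E$ of rank $n$ and degree $-k$, write $S=\Sym^2E^*\otimes K$ and
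\[
c(E)=h^1(\End E)-h^1(S)=h^0(\End E\otimes K)-h^0(\Sym^2E).
\]
Let $\cZ_E$ be the part of $\cZ$ lying over $\cC_E$.

\begin{lemma}\label{lem:manifold}
If $q$ is admissible on $E$, the map
\[
\Psi:H^0(\Sym^2E)\to H^0(\End E\otimes K),\qquad\sigma\mapsto\sigma q,
\]
is injective. The space $\cZ$ is a complex Hilbert manifold, and each nonempty $\cZ_E$ is a connected complex submanifold of codimension $c(E)$.
\end{lemma}

\begin{proof}
If $\sigma q=0$, then by symmetry $q\sigma=0$. So $\sigma:E^*\to E$ has image in $N$, and $\sigma\in H^0(\Sym^2N)=0$. By Serre duality it follows that the sheaf map
\[
\mu:\End E\to S,\qquad\mu(a)=q(a\,\cdot,\cdot)+q(\cdot,a\,\cdot),
\]
is surjective on $H^1$. This says that the linearization $(a,\dot q)\mapsto\dbar\dot q-\mu(a)$ of the equation $\dbar q=0$ is surjective onto $W^{4,2}$. Admissibility is an open condition, being the injectivity of the operator $s\mapsto(\dbar s,qs)$, which has closed range. Hence $\cZ$ is a manifold, and its projection to $\cC$ is Fredholm of index $h^0(S)-h^1(S)$.

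Over $\cC_E$ the spaces $H^0(S)$ form a vector bundle. The set $\cZ_E$ is open in it and Zariski open in each fiber, so it is a connected submanifold. Its projection to $\cC$ has index $h^0(S)-h^1(\End E)$. The difference of the two indices is $c(E)$.
\end{proof}

For $n=2$ and $a\ge0$ put $E_a=\cO(a)\oplus\cO(-k-a)$. For $n\ge3$ put $E_*=\cO\oplus E^-$, where $E^-$ is the bundle of rank $n-1$ and degree $-k$ whose summands have degrees differing by at most one.

\begin{lemma}[Codimension Lemma]\label{lem:codim}
Suppose that $h^0(E)\ne0$ and $\cZ_E\neq\emptyset$. Then $n\ge2$ and $c(E)\ge\kappa$. Equality holds exactly for the bundles $E_a$ if $n=2$, and exactly for $E_*$ if $n\ge3$. The strata of these bundles are nonempty.
\end{lemma}

\begin{proof}
A line bundle of degree $-k<0$ has no sections, so $n\ge2$. By Baire's theorem we can choose $q\in H^0(S)$ such that, for every $j\ge0$, the map
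\[
q_j:H^0(E(j))\to H^0(E^*\otimes K(j))
\]
has the largest rank attained by elements of $H^0(S)$. The case $j=0$ shows that $q$ is admissible. Let $N$ be its kernel.

{\bf Case 1: $N\ne0$.} Let $N$ have rank $r\geq1$ and degree $-r-s$, where $s\ge0$. The form $q$ induces an injective sheaf map $q':E/N\to(E/N)^*\otimes K$. Comparing degrees, we see that its cokernel has length $2(\kappa-s)$. In particular $s\le\kappa$.

Let $S_0\subset S$ be the subbundle of forms vanishing on $N\times N$. Let $S_1\subset S_0$ be the subsheaf of forms which map $N$ into the subsheaf $q(E)$ of $E^*\otimes K$. Then $S/S_0=\Sym^2N^*\otimes K$ and $S_0/S_1=N^*\otimes\operatorname{coker}q'$. Hence
\begin{equation}\label{chi}
\chi(S)-\chi(S_1)=(r+1)s+\tfrac12r(r+1)+2r(\kappa-s)\ge2\kappa+1 .
\end{equation}

Let $p\in H^0(S)$. The rank of $q_j+\epsilon p_j$ never exceeds that of $q_j$, so $p_j$ maps $\ker q_j=H^0(N(j))$ into the image of $q_j$. For large $j$ the bundle $N(j)$ is generated by its sections, and so $p(N)\subset q(E)$. This proves that $H^0(S_1)=H^0(S)$.

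The map $\mu$ takes values in $S_1$, and it is onto $S_0$ at every point where $q'$ is invertible. So $\mu:\End E\to S_1$ has torsion cokernel and is surjective on $H^1$. With (\ref{chi}) we obtain
\[
c(E)\ge h^1(S_1)-h^1(S)=\chi(S)-\chi(S_1)\ge2\kappa+1>\kappa .
\]

{\bf Case 2: $N=0$.} Let $a\ge0$ be the largest degree of a summand of $E$, let $\ell$ be its multiplicity, and fix a summand $\cO(a)$. By Riemann--Roch and Serre duality, the subspace
\[
\Lambda=H^0(E^*\otimes\cO(a)\otimes K)\subset H^0(\End E\otimes K)
\]
has dimension $\kappa+na+\ell$. Suppose that $\sigma q\in\Lambda$. As $q$ is generically invertible, $\sigma$ has image in $\cO(a)$, and so $\sigma\in H^0(\cO(2a))$. Thus $\Lambda$ meets the image of $\Psi$ in dimension at most $2a+1$, and
\begin{equation}\label{case2}
c(E)=\dim\operatorname{coker}\Psi\ge\kappa+(n-2)a+(\ell-1)\ge\kappa .
\end{equation}

{\bf The cases of equality.} If $n=2$, every bundle with $h^0\ne0$ is some $E_a$, and
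\[
c(E_a)=(k+2a-1)-(2a+1)=\kappa .
\]
The forms on $E_a$ are
\begin{equation}\label{xy}
q=\begin{pmatrix}0&x\\x&y\end{pmatrix},\qquad x\in H^0(\cO(\kappa)),\quad y\in H^0(\cO(2k+2a-2)),
\end{equation}
and $q$ is admissible exactly when $x\ne0$.

If $n\ge3$, then by Case 1 and (\ref{case2}), equality forces $E=\cO\oplus E'$ with all summands of $E'$ negative. For such a bundle $h^0(\Sym^2E)=1$ and
\begin{equation}\label{end}
h^1(\End E)=h^1(E')+h^1(\End E')=\kappa+1+h^1(\End E').
\end{equation}
So $c(E)=\kappa$ exactly when $h^1(\End E')=0$, that is, when $E'=E^-$. Finally, $h^0((E^-)^*\otimes K)=\kappa+1>0$, and any nonzero section, used as an off-diagonal block, gives an admissible form on $E_*$.
\end{proof}

\subsection{The first nontrivial homotopy group}

Let $\cZ^0\subset\cZ$ be the open set lying over $\cC^0$, and let $B=\cZ\setminus\cZ^0$.

\begin{lemma}\label{lem:open}
The spaces $\cC^0$ and $\cZ^0$ are nonempty and $2\kappa$-connected.
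\end{lemma}

\begin{proof}
If $E$ has a summand $\cO(a)$ with $a\ge0$, then by (\ref{RR})
\[
h^1(\End E)\ge h^1(E(-a))\ge h^1(E)\ge\kappa+1 .
\]
By Lemma \ref{lem:gp} the pair $(\cC,\cC^0)$ is $(2\kappa+1)$-connected, and $\cC$ is contractible. Over $\cC^0$ every $q$ is admissible, so scaling $q$ retracts $\cZ^0$ onto $\cC^0$.
\end{proof}

Define $B'\subset B$ as follows. For $n=1$ both sets are empty. For $n\ge3$ let $B'=\cZ_{E_*}$. For $n=2$ let $B'$ consist of the pairs in $B$ for which the section $q$ of $S$ has no zero.

\begin{lemma}\label{lem:Bprime}
The set $B'$ is open in $B$ and is a complex submanifold of $\cZ$ of codimension $\kappa$. It is connected if $n\ge3$. If $n=2$, its components are the sets $B'\cap\cZ_{E_a}$, $a\ge0$. The closed set $B\setminus B'$ lies in a countable union of complex submanifolds of codimension greater than $\kappa$.
\end{lemma}

\begin{proof}
Let $n\ge3$. By semicontinuity, a point of $B$ near $B'$ has $h^0(E)=1$ and $h^1(\End E)\le\kappa+1$. By (\ref{end}) it lies in $B'$. The remaining claims follow from Lemmas \ref{lem:manifold} and \ref{lem:codim}.

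Let $n=2$. Openness is clear. In the notation of (\ref{xy}), a point of $\cZ_{E_a}$ lies outside $B'$ when $x$ and $y$ have a common zero. This defines a proper algebraic subset of each fiber of $\cZ_{E_a}\to\cC_{E_a}$, and local sections of the gauge action trivialize these subsets. So $\cZ_{E_a}\setminus B'$ is a countable union of submanifolds of positive codimension in $\cZ_{E_a}$, and $B'\cap\cZ_{E_a}$ is nonempty and connected.

It remains to show that $a$ is locally constant on $B'$. It is locally bounded, since $h^0(E_a)=a+1$. Suppose that pairs $(\dbar_\nu,q_\nu)\in\cZ_{E_b}$ converge to $(\dbar,q)\in B'\cap\cZ_{E_a}$. By (\ref{xy}) there are holomorphic embeddings $\iota_\nu:\cO(b)\to(V,\dbar_\nu)$ with $q_\nu$-isotropic image. Hence the binary form $q_\nu$ factors as
\[
q_\nu(v,v)=c_\nu\,(\iota_\nu\wedge v)\,l_\nu(v).
\]
Here $c_\nu\in\C$, $l_\nu$ is a holomorphic section of $V^*\otimes\det V^*\otimes\cO(b)\otimes K$, and we may take $\iota_\nu$ and $l_\nu$ of unit $L^2$-norm. By elliptic estimates, subsequences converge uniformly to nonzero holomorphic sections $\iota$ and $l$. Their product is not identically zero, so $c_\nu$ converges to some $c$, and $q(v,v)=c\,(\iota\wedge v)\,l(v)$. As $q$ has no zero, neither has $\iota:\cO(b)\to E_a$. Since $b\ge0$, the image of $\iota$ lies in $\cO(a)$. Therefore $b=a$.
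\end{proof}

\begin{theorem}\label{thm:Z}
If $\kappa=0$, each component of $\cZ$ contains exactly one component of the disjoint union $\cZ^0\sqcup B'$. If $\kappa\ge1$, then $\cZ$ is $(2\kappa-1)$-connected and $\pi_{2\kappa}(\cZ)\cong\Gamma_n$.
\end{theorem}

\begin{proof}
Let $\cZ'=\cZ^0\cup B'$. By Lemmas \ref{lem:gp} and \ref{lem:Bprime}, $\cZ'$ is open and the pair $(\cZ,\cZ')$ is $(2\kappa+1)$-connected. If $\kappa=0$, both $\cZ^0$ and $B'$ are open, and the first claim follows.

Let $\kappa\ge1$. By Lemmas \ref{lem:gp} and \ref{lem:codim} the pair $(\cZ,\cZ^0)$ is $(2\kappa-1)$-connected. By Lemma \ref{lem:open}, $\cZ$ is then $(2\kappa-1)$-connected. The submanifold $B'$ is closed in $\cZ'$ and has a complex normal bundle of rank $\kappa$. The Hurewicz theorem, Lemma \ref{lem:open} and the Thom isomorphism give
\[
\pi_{2\kappa}(\cZ)\cong H_{2\kappa}(\cZ)\cong H_{2\kappa}(\cZ')\cong H_{2\kappa}(\cZ',\cZ^0)\cong H_0(B')\cong\Gamma_n .\qedhere
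\]
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem A]
By (\ref{pi0}) and Lemmas \ref{lem:retract} and \ref{lem:forget}, the positive homotopy classes of index $k$ correspond to the components of $\cZ$. There are none for $k<n$, and there is one for $k>n$ by Theorem \ref{thm:Z}.

Let $k=n$. Theorem \ref{thm:Z} and Lemmas \ref{lem:open} and \ref{lem:Bprime} give one component for $n=1$ and two for $n\ge3$. In the latter case, the two loops in (iii) are distinguished by $w$, by Proposition \ref{prop:example}.

For $n=k=2$ there is one component for each $m\ge0$, namely the one containing the stratum of $\cO(m-1)\oplus\cO(-m-1)$. We claim that it corresponds to $\gamma_m$. Let $G$ be the centralizer of $\bj$, and take the loop (\ref{weights}) as $\gamma_*$. This choice is harmless, as Hermitian bundles on $S^2$ of the same rank and degree are isomorphic, with prescribed frames at $0$. Now $\bj$ is a unitary automorphism of $V$, and its two eigenbundles have degrees $m-1$ and $-m-1$.

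By Proposition \ref{prop:hol}, $\gamma_m=\hol(D)$ for a positively curved connection $D$ commuting with $\bj$. By uniqueness in Proposition \ref{prop:gauge}, the solution $\xi$ for $(D,*F_D)$ commutes with $\bj$. So does the unitary part $A$ of $D^\xi$. Hence both eigenbundles are holomorphic for $\dbar_A$, and $(V,\dbar_A)\cong\cO(m-1)\oplus\cO(-m-1)$. This is the bundle underlying the image of $D$ in $\cZ$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Proposition \ref{prop:hol} and Lemmas \ref{lem:forget} and \ref{lem:open}, the homotopy fiber of $\Omega^+(\Un(n))\to\Omega(\Un(n))$ is $2\kappa$-connected. Since $\Omega(\Un(n))\simeq\Omega_k$, the composite
\[
\pi_j(\Omega^+(\Un(n)))\to\pi_j(\Omega_k^+)\to\pi_j(\Omega_k)
\]
is bijective for $j\le2\kappa$ and surjective for $j=2\kappa+1$. So the second map is surjective for $j\le2\kappa+1$ and has a section for $j\le2\kappa$. Theorem D now gives split exact sequences
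\[
1\to\pi_j(\cZ)\to\pi_j(\Omega_k^+)\to\pi_j(\Omega_k)\to1,\qquad1\le j\le2\kappa .
\]
Theorem \ref{thm:Z} identifies the kernels. The case $j=0$ is part of Theorem A.
\end{proof}

\begin{proof}[Proof of Corollary C]
A positive circle action of index $n$ has all weights equal to $1$. It is therefore conjugate, and so positively homotopic, to $e^{2\pi tJ}$, for which $w=0$. Proposition \ref{prop:example} provides loops with $w=1$. The second claim follows from Theorem A, since the given action is a positive loop of index $k$.
\end{proof}

\section{Appendix: proofs of the technical lemmas}

\begin{proof}[Proof of Lemma \ref{lem:corner}]
Consider a family of positive $C^1$ paths $\gamma$ from $I$ to $I$, parametrized by a disc, whose boundary is a continuous family in $\Omega_k^+$. The matrices $P$ in (\ref{ode}) are uniformly bounded and uniformly positive. Let $P_\epsilon$ be the convolution of $P$ with a nonnegative mollifier on $\R/\Z$. Let $\gamma^s$ be the solution of (\ref{ode}) for $P^s=(1-s)P+sP_\epsilon$ with $\gamma^s(0)=I$.

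As $\epsilon\to0$ we have $P^s\to P$ in $L^1$, uniformly in all parameters. Hence $\gamma^s(1)=e^{\eta}$ with $\eta$ uniformly small. Choose a smooth function $\rho(t)$ which equals $0$ near $0$ and $1$ near $1$. The paths $\gamma^s(t)e^{-\rho(t)\eta}$ end at $I$, and they are positive when $\epsilon$ is small. They equal $\gamma$ for $s=0$, and they are smooth periodic loops whenever $P^s$ is smooth and periodic. This deforms the disc into $\Omega_k^+$ while its boundary moves continuously in $\Omega_k^+$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compact}]
{\bf Step 1: a bound for $T$.} Let $T$ solve (\ref{harm}). In this step, symmetry and positivity of endomorphisms refer to the metric $g_T=\omega(\cdot,T\cdot)$. The endomorphism $P=-TX$ represents the form $\omega(\cdot,X\cdot)$, so it is symmetric and positive definite. The endomorphisms
\[
P_i=-TD_iX,\qquad P_0=-T\Delta_DX,\qquad Y_i=(D_iT)T\qquad(i=1,2)
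\]
are symmetric. Since $D_iT$ anticommutes with $T$, we have $Y_i^2=(D_iT)^2$.

Choose $C\ge0$ such that $|\omega(v,(D_iX)v)|$ and $|\omega(v,(\Delta_DX)v)|$ are at most $C\omega(v,Xv)$ for all $v$. This constant does not depend on $T$, and it is uniform along a convergent sequence in $\mathcal P$. It gives $-CP\le P_i\le CP$ for $i=0,1,2$, and hence $P_iP^{-1}P_i\le C^2P$.

Let $u=\tr P=-\tr(TX)$. By (\ref{harm}),
\[
\Delta u=\sum_{i=1}^2\big(\tr(PY_i^2)-2\tr(Y_iP_i)\big)+\tr P^2+\tr X^2+\tr P_0 .
\]
The Cauchy--Schwarz inequality gives
\[
2\tr(Y_iP_i)\le\tr(PY_i^2)+\tr(P_iP^{-1}P_i)\le\tr(PY_i^2)+C^2u .
\]
Therefore
\begin{equation}\label{maxprinc}
\Delta u\ge\frac{u^2}{2n}-(2C^2+C)u+\tr X^2 .
\end{equation}
Evaluating at a maximum point, we get a uniform upper bound for $u$. Now $g_T\ge u^{-1}\omega(\cdot,X\cdot)$, and the volume form of $g_T$ is $\omega^n/n!$. So $T$ stays in a fixed compact subset of the bundle of compatible complex structures.

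In the situation of (ii) we may take $C=0$, and $\tr X^2=-2n$. Then (\ref{maxprinc}) gives $u\le2n$. As $\det P=1$, this forces $P=I$, that is, $T=J$. Conversely $\xi=0$ is a solution, so (ii) is proved.

{\bf Step 2: a gradient bound.} Let $T_\nu$ correspond to $\xi_\nu$, and suppose that $M_\nu=\max|D_\nu T_\nu|$ tends to infinity along a subsequence. We may assume that the maximum points $z_\nu$ converge. Near their limit, take a conformal coordinate and a unitary trivialization. There (\ref{harm}) has the form
\[
\sum_i\partial_i^2T_\nu=T_\nu\sum_i(\partial_iT_\nu)^2+O(1+|\partial T_\nu|).
\]
The rescaled maps $z\mapsto T_\nu(z_\nu+z/M_\nu)$ have bounded values, gradients and Laplacians. By interior $W^{2,p}$ estimates, a subsequence converges in $C^1_{loc}(\C)$. The limit $T$ is a bounded nonconstant map into the compatible complex structures of $\R^{2n}$. It solves $\sum_i\partial_i^2T=T\sum_i(\partial_iT)^2$, and so it is smooth.

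Put $P=-TJ$. As in Step 1, $P$ is positive definite and $\partial_iT$ is symmetric for $g_T$. Hence
\[
\sum_i\partial_i^2\tr P=\sum_i\tr\big(P(\partial_iT)^2\big)\ge0 .
\]
A bounded subharmonic function on the plane is constant. Thus $\partial_iT=0$, a contradiction.

{\bf Step 3: convergence.} The sequence $T_\nu$ is now bounded in $C^1$. Locally, (\ref{harm}) expresses the Laplacian of $T_\nu$ as a polynomial in $T_\nu$, $\partial T_\nu$, $X_\nu$, the connection form and its first derivatives. The last three converge in $W^{4,2}$. Elliptic bootstrapping bounds $T_\nu$ in $W^{6,2}$, so a subsequence converges in $W^{5,2}$. Since $W^{4,2}$ is an algebra, the Laplacians then converge in $W^{4,2}$, and $T_\nu$ converges in $W^{6,2}$. By Step 1 the limit is a compatible complex structure. Hence $\xi_\nu=\frac12\log(-T_\nu J)$ converges in $W^{6,2}$ as well.
\end{proof}

\end{document}
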